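\documentclass[11pt,twoside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\ko}{\mathcal{O}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\db}{\bar\partial}
\renewcommand{\cong}{\simeq}

\begin{document}

\title[The base of a Lagrangian fibration in dimension four]{The base of a Lagrangian fibration in dimension four: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}\noindent
We give a short proof that a Lagrangian fibration of a projective hyperk\"ahler fourfold has base $\PP^2$. It rests on a pointwise identity of differential forms which, together with Koll\'ar's torsion-freeness theorem, computes the cohomology of the structure sheaf of every fibre.
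\end{abstract}

\maketitle

Let $X$ be a projective, irreducible symplectic manifold of dimension $2n$. Every fibration of $X$ over a normal projective variety $B$ with $0<\dim B<2n$ is Lagrangian by Matsushita \cite{Mat99}, and $B\cong\PP^n$ whenever $B$ is smooth by Hwang \cite{Hwang}. So the issue is whether $B$ can be singular.

For $n=2$, Ou \cite{Ou} left only one singular candidate, a surface with an $E_8$-point. Huybrechts and Xu \cite{HX} excluded it using degenerations of abelian surfaces and their essential skeleta; see also Bogomolov--Kurnosov \cite{BK}. A much longer argument for all $n$ was recently announced in \cite{OAI} and has been reworked in \cite{Kim,Liu1,Liu2}. This note gives a direct proof of the theorem of Ou and Huybrechts--Xu.

\begin{thm}\label{thm:global}
Let $X$ be a projective, irreducible symplectic fourfold and $f\colon X\to B$ a Lagrangian fibration over a normal surface. Then $B\cong\PP^2$.
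\end{thm}

Here and below, a \emph{Lagrangian fibration} of a connected holomorphic symplectic manifold $(X,\sigma)$ is a proper, surjective holomorphic map with connected fibres onto a normal complex space, whose general fibre is Lagrangian. The substance of Theorem \ref{thm:global} is the following local statement. It is due to M\"uller and Z.\ Xu \cite[Cor.\ 1.4]{MX} and contains the local result \cite[Thm.\ 0.2]{HX}.

\begin{thm}\label{thm:local}
Let $f\colon X\to B$ be a projective Lagrangian fibration of a symplectic fourfold, not necessarily compact. Then the surface $B$ is smooth.
\end{thm}

The proof runs as follows. Locally, $B$ is the quotient of a ball $U\subset\CC^2$ by a finite linear group $G$ acting freely outside the origin, and $f$ lifts to a Lagrangian fibration $(x_1,x_2)\colon Y\to U$ with a free $G$-action on $Y$. Contracting a K\"ahler form $\kappa$ with the Hamiltonian vector fields of $x_1,x_2$ gives $(0,1)$-forms $\alpha_1,\alpha_2$, which satisfy
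\[
\sigma^2\wedge\alpha_1\wedge\alpha_2=dx_1\wedge dx_2\wedge\kappa^2 .
\]
The integral of $\kappa^2$ along the fibres is a positive constant, so the classes of $\alpha_1,\alpha_2$ stay independent on the central fibre $Y_0$, however singular it is. By torsion-freeness they form a basis of $H^1(Y_0,\ko_{Y_0})$. Hence an element $\gamma\ne1$ of $G$ has no invariants in this space, and $\chi(\ko_{Y_0/\langle\gamma\rangle})>0$. This is impossible for a free quotient of a scheme with $\chi(\ko_{Y_0})=0$.

The simplest earlier proof that we know is the one in \cite{MX}, and ours has the same outline. That proof quotes two substantial theorems. The first is Matsushita's isomorphism between the higher direct images of the structure sheaf and the differential forms on the base \cite{Mat05}. Its difficulty lies along the discriminant, and is overcome in \cite{Mat05} by studying the degeneration in codimension one and in \cite{Schnell} by means of Hodge modules. The second is the Lefschetz--Riemann--Roch theorem for singular schemes of Baum, Fulton, and Quart \cite{BFQ}. We use neither. The identity above proves what is needed of the first in a few lines, without looking at any singular fibre, and a count of Euler characteristics replaces the second. Beyond textbook material, our proof of Theorem \ref{thm:local} quotes only Koll\'ar's torsion-freeness, in Takegoshi's analytic version, and Brieskorn's criterion for quotient surface singularities. Both also enter \cite{MX}.

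\smallskip
\noindent
{\bf Attribution:} The idea of contradicting the freeness of the action on $Y$ comes from \cite{BK,HX}, and that of doing so through the action on $H^*(Y_0,\ko_{Y_0})$ from \cite{MX}. Over the smooth locus, $dx_i\mapsto[\alpha_i]$ is the map considered in \cite{Mat05}. Euler characteristics of free quotients were used in \cite{ABW}, following Fujita, to prove smoothness of bases of Fano fibrations; cf.\ \cite[Cor.\ 1.11]{Liu2}. Section \ref{sec:free}, Lemma \ref{lem:equi}, and Sections \ref{sec:cover} and \ref{sec:plane} are known and are included to make the proof complete. Our contribution is the splitting argument in Sections \ref{sec:identity} and \ref{sec:split} and the resulting shortcut.

\section{Free actions of cyclic groups}\label{sec:free}

We first record the obstruction to a free action that will be applied to the central fibre. The scheme in question may be reducible and non-reduced.

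\begin{prop}\label{prop:free}
Let $Z$ be a non-empty complex projective scheme of dimension at most two with $\chi(Z,\ko_Z)=0$. If a finite cyclic group $C$ acts freely on $Z$, then $H^1(Z,\ko_Z)^C\neq0$.
\end{prop}

\begin{proof}
The quotient map $\pi\colon Z\to W=Z/C$ is a cyclic \'etale cover of projective schemes of degree $m=|C|$. Decomposing into eigensheaves gives $\pi_*\ko_Z=\bigoplus_{k=0}^{m-1}L^k$, where $L$ is a line bundle with $L^m\cong\ko_W$ and $L^0=\ko_W$ is the invariant part. For any line bundle on a projective scheme, $\chi(W,L^k)$ is a polynomial in $k$ \cite[Ch.\ I, \S1]{Kleiman}. Here it is also periodic, hence constant. Therefore $m\,\chi(W,\ko_W)=\chi(Z,\ko_Z)=0$, and
\[
\dim H^1(Z,\ko_Z)^C=h^1(W,\ko_W)=h^0(W,\ko_W)+h^2(W,\ko_W)\geq1.\qedhere
\]
\end{proof}

\section{Cohomology of Lagrangian fibres}

The aim of this section is to write down a basis of $H^1(\ko)$ for an arbitrary fibre of a Lagrangian fibration over a smooth surface.

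\subsection{}
We use the following theorem of Koll\'ar \cite[Thm.\ 2.1]{Kollar}. The K\"ahler version of (i) is due to Takegoshi \cite[Thm.\ 6.5]{Take}.

\begin{thm}\label{thm:Kollar}
Let $f\colon X\to B$ be a proper, surjective holomorphic map from a connected K\"ahler manifold to a normal complex space.
\begin{enumerate}
\item[(i)] The sheaves $R^if_*\omega_X$ are torsion free for all $i$.
\item[(ii)] If $X$ and $B$ are projective and $A$ is an ample line bundle on $B$, then $H^j(B,f_*\omega_X\otimes A)=0$ for $j>0$.
\end{enumerate}
\end{thm}

On a symplectic fourfold, $\sigma^2$ trivializes $\omega_X$, so (i) applies to $R^if_*\ko_X$. Part (ii) is needed only in Section \ref{sec:plane}. The next lemma and its proof are Matsushita's \cite{Mat00}.

\begin{lem}\label{lem:equi}
All fibres of a projective Lagrangian fibration $f\colon X\to B$ of a symplectic K\"ahler fourfold have pure dimension two.
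\end{lem}

\begin{proof}
The $\db$-closed $(0,2)$-form $\bar\sigma$ defines a section of $R^2f_*\ko_X$. This section vanishes generically, since the general fibre is Lagrangian, and hence everywhere by Theorem \ref{thm:Kollar}\,(i). So $\bar\sigma$ is $\db$-exact near each fibre. Let $\tilde Z$ be a projective resolution of an irreducible component $Z$ of a fibre. The pull-back of $\bar\sigma$ to $\tilde Z$ is antiholomorphic and $\db$-exact, hence zero by Hodge theory. Thus $Z$ is isotropic and $\dim Z\leq2$. The opposite inequality holds because $\dim B=2$.
\end{proof}

\subsection{}\label{sec:identity}
For the rest of this section, $(Y,\sigma)$ is a symplectic fourfold with a K\"ahler form $\kappa$, and $g\colon Y\to U$ is a projective Lagrangian fibration over a ball $U\subset\CC^2$ centred at the origin. Let $V$ be the space of linear functions on $\CC^2$, with basis $x_1,x_2$. We also regard its elements as functions on $Y$.

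For $x\in V$, define a holomorphic vector field $v_x$ and a $(0,1)$-form $\alpha_x$ on $Y$ by
\[
\iota_{v_x}\sigma=dx,\qquad \alpha_x=\iota_{v_x}\kappa .
\]
Both are linear in $x$, and we write $v_i,\alpha_i$ when $x=x_i$. As $v_x$ is holomorphic, $\db\alpha_x=-\iota_{v_x}\db\kappa=0$.

Along a general fibre $Y_t$, the fields $v_1,v_2$ form a frame of the $\sigma$-orthogonal of $T_{Y_t}$, which is $T_{Y_t}$ itself. This has two consequences. First, $dx_i(v_j)=0$ on a dense subset of $Y$, and so everywhere. Second, the compact K\"ahler surface $Y_t$ has trivial tangent bundle and is therefore a torus. In particular, the sheaves $R^ig_*\ko_Y$ have rank $1,2,1$ for $i=0,1,2$, and rank zero for $i>2$.

\begin{lem}\label{lem:identity}
On all of $Y$ one has $\sigma^2\wedge\alpha_1\wedge\alpha_2=dx_1\wedge dx_2\wedge\kappa^2$.
\end{lem}

\begin{proof}
The forms $\sigma^2\wedge\kappa\wedge\alpha_2$ and $dx_1\wedge\sigma\wedge\kappa^2$ have type $(5,2)$ on a fourfold, so they vanish. Contract the first with $v_1$ and the second with $v_2$. Since $\alpha_2(v_1)=0$ by type and $dx_1(v_2)=0$, we get
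\begin{align*}
\sigma^2\wedge\alpha_1\wedge\alpha_2+2\,dx_1\wedge\sigma\wedge\kappa\wedge\alpha_2&=0,\\
dx_1\wedge dx_2\wedge\kappa^2+2\,dx_1\wedge\sigma\wedge\kappa\wedge\alpha_2&=0.
\end{align*}
Subtracting gives the claim.
\end{proof}

\subsection{}\label{sec:split}
We now integrate this identity along the fibres. As $g$ is proper, every smooth form on $Y$ has a push-forward to $U$ as a current; no smoothness of $g$ is required. The operation $g_*$ lowers the bidegree by $(2,2)$, commutes with $d$ and $\db$, and satisfies the projection formula. In particular, $g_*(\kappa^2)$ is a closed current of degree zero, that is, a constant $c$. Evaluating near a general point $t\in U$ shows that $c=\int_{Y_t}\kappa^2>0$.

\begin{prop}\label{prop:images}
The sheaves $g_*\ko_Y$, $R^1g_*\ko_Y$, and $R^2g_*\ko_Y$ are free $\ko_U$-modules with bases $\{1\}$, $\{[\alpha_1],[\alpha_2]\}$, and $\{[\alpha_1\wedge\alpha_2]\}$, respectively. For $i>2$ one has $R^ig_*\ko_Y=0$.
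\end{prop}

\begin{proof}
Let $\beta$ be a $\db$-closed $(0,2)$-form on the pre-image of an open subset of $U$. Then $g_*(\sigma^2\wedge\beta)$ is a $\db$-closed current of type $(2,0)$, hence a holomorphic two-form. Write
\[
g_*(\sigma^2\wedge\beta)=c\,\tau(\beta)\,dx_1\wedge dx_2 .
\]
If $\beta=\db\eta$, then $\tau(\beta)=0$, because $g_*(\sigma^2\wedge\eta)$ has type $(2,-1)$ and so vanishes. We obtain an $\ko_U$-linear map $\tau\colon R^2g_*\ko_Y\to\ko_U$. By Lemma \ref{lem:identity} and the projection formula,
\[
\tau(\alpha_1\wedge\alpha_2)=1 .
\]
Consequently, the three maps
\[
\ko_U\to g_*\ko_Y,\qquad \ko_U^{\oplus2}\to R^1g_*\ko_Y,\qquad \ko_U\to R^2g_*\ko_Y
\]
defined by the proposed bases have the left inverses
\[
\beta\mapsto\tau(\beta\,\alpha_1\wedge\alpha_2),\qquad
\beta\mapsto\bigl(\tau(\beta\wedge\alpha_2),\,\tau(\alpha_1\wedge\beta)\bigr),\qquad
\beta\mapsto\tau(\beta).
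\]
The direct images have ranks $1,2,1$, so the kernels of these left inverses are torsion sheaves. They vanish by Theorem \ref{thm:Kollar}\,(i), as do the torsion sheaves $R^ig_*\ko_Y$ for $i>2$.
\end{proof}

\begin{cor}\label{cor:fibre}
Let $Y_0=\{x_1=x_2=0\}$ be the scheme-theoretic central fibre. Then $\chi(Y_0,\ko_{Y_0})=0$, and $x\mapsto[\alpha_x]|_{Y_0}$ is an isomorphism $V\cong H^1(Y_0,\ko_{Y_0})$.
\end{cor}

\begin{proof}
By Lemma \ref{lem:equi}, $Y_0$ has codimension two in the manifold $Y$. With $D=\{x_1=0\}$, the sequences
\[
0\to\ko_Y\xrightarrow{\,x_1\,}\ko_Y\to\ko_D\to0,\qquad
0\to\ko_D\xrightarrow{\,x_2\,}\ko_D\to\ko_{Y_0}\to0
\]
are therefore exact. All the modules $E^i=R^ig_*\ko_Y$ are free, so $x_1$ is injective on $E^i$ and $x_2$ is injective on $E^i/x_1E^i$. The long exact sequences give first $R^ig_*\ko_D=E^i/x_1E^i$ and then $H^i(Y_0,\ko_{Y_0})=E^i/(x_1,x_2)E^i$. Both assertions now follow from Proposition \ref{prop:images}.
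\end{proof}

\section{The local group and the base}

It remains to attach a finite group to each point of $B$ and to show, by comparing Proposition \ref{prop:free} with Corollary \ref{cor:fibre}, that this group is trivial. Compactness of $X$ is used only in the last subsection.

\subsection{}\label{sec:cover}
Let $f\colon X\to B$ be as in Theorem \ref{thm:local} and let $X_0$ be the fibre over a point $0\in B$. Since $f$ is projective, we may shrink $B$ around $0$ so that $X$ is K\"ahler.

Brieskorn's criterion \cite[Satz 2.8]{Bries} says that a normal surface germ which is the image of a smooth germ under a finite map is isomorphic to $(\CC^2/G,0)$ for a finite group $G\subset{\rm GL}(2,\CC)$. It applies to $(B,0)$, as observed in \cite[Prop.\ 1.10]{HM}. Indeed, $X_0$ has dimension two by Lemma \ref{lem:equi}, so there is a smooth surface germ $S\subset X$ meeting $X_0$ in a single point. The map of germs $S\to(B,0)$ is then finite, and it is surjective because $(B,0)$ is irreducible of dimension two.

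We may take $G$ to be without pseudo-reflections \cite{Prill} and unitary. Thus \emph{no element $\gamma\neq1$ of $G$ has the eigenvalue $1$}. Shrinking again, we assume that $B=U/G$ for a ball $U\subset\CC^2$ centred at the origin. Let $p\colon\CC^2\to\CC^2/G$ be the quotient map.

\begin{lem}\label{lem:cover}
There exist a principal $G$-bundle $\varphi\colon Y\to X$ and a $G$-equivariant, projective Lagrangian fibration $g\colon Y\to U$ of $(Y,\varphi^*\sigma)$ such that $p\circ g=f\circ\varphi$.
\end{lem}

\begin{proof}
The principal $G$-bundle $U\setminus\{0\}\to B\setminus\{0\}$ pulls back to a principal $G$-bundle $Y^\circ\to X\setminus X_0$. As $X_0$ has complex codimension two in the manifold $X$, we have $\pi_1(X\setminus X_0)\cong\pi_1(X)$. So this bundle extends to a principal $G$-bundle $\varphi\colon Y\to X$. By Hartogs' theorem, the projection $Y^\circ\to U\setminus\{0\}$ extends to a holomorphic map $g\colon Y\to\CC^2$. By continuity, $g$ is equivariant and $p\circ g=f\circ\varphi$.

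It follows that $g$ is a proper map onto $U$. It is projective, because $\varphi$ is finite and $f$ is projective. For $t\neq0$, the map $\varphi$ identifies $Y_t$ with $X_{p(t)}$. Hence $Y^\circ$ and $Y$ are connected, and the general fibre of $g$ is connected and Lagrangian. By Stein factorization, $Y_0$ is connected as well.
\end{proof}

\subsection{}
Equip $Y$ with the pull-backs of $\sigma$ and of a K\"ahler form on $X$. Both are $G$-invariant, so $\gamma^*\alpha_x=\alpha_{x\circ\gamma}$ for all $\gamma\in G$ and $x\in V$. In other words, the isomorphism of Corollary \ref{cor:fibre} is $G$-equivariant.

Suppose that $G$ contains an element $\gamma\neq1$, and let $C=\langle\gamma\rangle$. This group acts freely on $Y$ by Lemma \ref{lem:cover}, hence on the two-dimensional projective scheme $Y_0$. As $\gamma$ does not have the eigenvalue $1$, Corollary \ref{cor:fibre} gives
\[
\chi(Y_0,\ko_{Y_0})=0\qquad\text{and}\qquad H^1(Y_0,\ko_{Y_0})^C\cong V^C=0 .
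\]
This contradicts Proposition \ref{prop:free}. So $G$ is trivial and $B$ is smooth at $0$, which proves Theorem \ref{thm:local}.\qed

\subsection{}\label{sec:plane}
Finally, let $X$ be projective and irreducible symplectic. By Theorem \ref{thm:local}, $B$ is a smooth compact surface. It is dominated by a projective variety and is therefore projective. In this case Theorem \ref{thm:global} is well known, see \cite{Mat99}, and the argument is short.

The pull-back $f^*\colon H^*(B,\RR)\to H^*(X,\RR)$ is injective, because $X$ is K\"ahler. Thus $b_1(B)=0$. A holomorphic two-form on $B$ pulls back to a multiple of $\sigma$ with square zero, so $H^{2,0}(B)=0$. Now recall that the Beauville--Bogomolov form $q$ has signature $(1,b_2(X)-3)$ on $H^{1,1}(X,\RR)$, and that $\int_Xa^4$ is a fixed positive multiple of $q(a)^2$ \cite{Beau,Fujiki}. Every $a\in f^*H^2(B,\RR)$ has $a^4=0$, so $f^*H^2(B,\RR)$ is a non-zero totally isotropic subspace of $H^{1,1}(X,\RR)$. Hence $b_2(B)=1$.

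Noether's formula now gives $K_B^2=12-3=9$, and one of $\pm K_B$ is ample. If $K_B$ were ample, Theorem \ref{thm:Kollar}\,(ii) with $A=\omega_B$ and $f_*\omega_X\cong\ko_B$ would give $H^2(B,\omega_B)=0$, contrary to Serre duality. Therefore $B$ is a del Pezzo surface of degree nine, that is, $B\cong\PP^2$. This proves Theorem \ref{thm:global}.\qed

\begin{thebibliography}{99}

\bibitem{ABW} M.\ Andreatta, E.\ Ballico, J.\ Wi\'sniewski, \emph{Vector bundles and adjunction}, Internat.\ J.\ Math.\ 3 (1992), 331--340.

\bibitem{BFQ} P.\ Baum, W.\ Fulton, G.\ Quart, \emph{Lefschetz--Riemann--Roch and coherent sheaves on singular varieties}, Acta Math.\ 143 (1979), 193--211.

\bibitem{Beau} A.\ Beauville, \emph{Vari\'et\'es k\"ahl\'eriennes dont la premi\`ere classe de Chern est nulle}, J.\ Differential Geom.\ 18 (1983), 755--782.

\bibitem{BK} F.\ Bogomolov, N.\ Kurnosov, \emph{Lagrangian fibrations for IHS fourfolds}, arXiv:1810.11011.

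\bibitem{Bries} E.\ Brieskorn, \emph{Rationale Singularit\"aten komplexer Fl\"achen}, Invent.\ Math.\ 4 (1968), 336--358.

\bibitem{Fujiki} A.\ Fujiki, \emph{On the de Rham cohomology group of a compact K\"ahler symplectic manifold}, Adv.\ Stud.\ Pure Math.\ 10 (1987), 105--165.

\bibitem{HM} D.\ Huybrechts, M.\ Mauri, \emph{Lagrangian fibrations}, Milan J.\ Math.\ 90 (2022); arXiv:2108.10193.

\bibitem{HX} D.\ Huybrechts, C.\ Xu, \emph{Lagrangian fibrations of hyperk\"ahler fourfolds}, J.\ Inst.\ Math.\ Jussieu 21 (2022); arXiv:1902.10440.

\bibitem{Hwang} J.-M.\ Hwang, \emph{Base manifolds for fibrations of projective irreducible symplectic manifolds}, Invent.\ Math.\ 174 (2008), 625--644.

\bibitem{Kim} Y.-J.\ Kim, \emph{Note on OpenAI's proof of the base of Lagrangian fibrations}, arXiv:2611.29056.

\bibitem{Kleiman} S.\ Kleiman, \emph{Toward a numerical theory of ampleness}, Ann.\ of Math.\ 84 (1966), 293--344.

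\bibitem{Kollar} J.\ Koll\'ar, \emph{Higher direct images of dualizing sheaves I}, Ann.\ of Math.\ 123 (1986), 11--42.

\bibitem{Liu1} Z.\ Liu, \emph{Smoothness criterion for Fano orbifolds and bases of Lagrangian fibrations}, arXiv:2610.20496.

\bibitem{Liu2} Z.\ Liu, \emph{Local structure of finite morphisms from smooth varieties}, arXiv:2612.27890.

\bibitem{Mat99} D.\ Matsushita, \emph{On fibre space structures of a projective irreducible symplectic manifold}, Topology 38 (1999), 79--83; Addendum, Topology 40 (2001), 431--432.

\bibitem{Mat00} D.\ Matsushita, \emph{Equidimensionality of Lagrangian fibrations on holomorphic symplectic manifolds}, Math.\ Res.\ Lett.\ 7 (2000), 389--391.

\bibitem{Mat05} D.\ Matsushita, \emph{Higher direct images of dualizing sheaves of Lagrangian fibrations}, Amer.\ J.\ Math.\ 127 (2005), 243--259.

\bibitem{MX} N.\ M\"uller, Z.\ Xu, \emph{Lagrangian fibrations onto varieties with isolated quotient singularities}, J.\ Reine Angew.\ Math.\ (2026); arXiv:2508.04135.

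\bibitem{OAI} OpenAI, \emph{Projective-space bases of Lagrangian fibrations}, preprint (2026), \texttt{github.com/openai/math}.

\bibitem{Ou} W.\ Ou, \emph{Lagrangian fibrations on symplectic fourfolds}, J.\ Reine Angew.\ Math.\ 746 (2019), 117--147.

\bibitem{Prill} D.\ Prill, \emph{Local classification of quotients of complex manifolds by discontinuous groups}, Duke Math.\ J.\ 34 (1967), 375--386.

\bibitem{Schnell} C.\ Schnell, \emph{Hodge theory and Lagrangian fibrations on holomorphic symplectic manifolds}, arXiv:2303.05364.

\bibitem{Take} K.\ Takegoshi, \emph{Higher direct images of canonical sheaves tensorized with semi-positive vector bundles by proper K\"ahler morphisms}, Math.\ Ann.\ 303 (1995), 389--416.

\end{thebibliography}

\end{document}
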